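\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\CP{{\mathbb C}{\mathrm P}}
\def\I{{\mathbf i}}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\am}{\operatorname{am}}
\newcommand{\id}{\operatorname{id}}

\title[Flexible Kokotsakis polyhedra with arbitrary faces]{Flexible Kokotsakis polyhedra with quadrangular base and arbitrary faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the flexible Kokotsakis polyhedra with quadrangular base in $\R^3$ without assuming that the faces are planar. The non-trivial motions fall into six classes, none of which can be dropped. In four of them, two opposite dihedral angles are related by a biquadratic equation. The fifth comes from Landen's transformation; it contains polyhedra with planar faces that are missing from Izmestiev's list. The sixth has a Humbert curve of genus five as its configuration space, and it consists of exactly those flexible polyhedra for which the conclusion of Stachel's conjecture fails.
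\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kokotsakis polyhedra with skew faces}
Take a rigid quadrilateral in $\R^3$, the \emph{base}. Hinge a rigid quadrilateral to each of its edges, and close the gap at each vertex with a triangle. The result is a \emph{Kokotsakis polyhedron} with quadrangular base \cite{Kok33}; it moves in the same way as a $3\times3$ piece of a quad mesh. We allow all five quadrilaterals to be skew, and we ignore self-intersections.

Most of these polyhedra are rigid. For planar faces, Izmestiev \cite{Izm17} gave a list of the flexible ones. In this paper we remove the planarity assumption. We work with real polyhedra and real motions, and we show that every class in our list occurs. The result is new for planar faces too, since it adds a five-parameter family to the list of \cite{Izm17}.

\subsection{Function fields and involutions}
During a motion, the tangents $x_1,\dots,x_4$ of the halved dihedral angles at the base are functions on an algebraic curve $C$. Consecutive ones satisfy an equation of degree at most two in each variable. We ask whether two opposite ones satisfy such an equation as well. If they do, the problem splits into two problems on three functions, and Galois theory solves these.

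If they do not, then $C$ carries three or four involutions. Three involutions lead to Landen's transformation. Four involutions act, up to sign, as reflections on the holomorphic differentials, and the Lefschetz formula forces the genus of $C$ to be four or five. Genus four turns out to be impossible for real angles. Genus five gives a new mechanism.

\subsection{Related work}
The first flexible examples are due to Sauer and Graf \cite{SG31} and to Kokotsakis \cite{Kok33}. Stachel \cite{Sta10} approached the problem through Bricard's equation \cite{Bri97} and resultants. The use of branched covers and of the folding involutions comes from \cite{Izm17}, where the existence of real motions in each class was left open. It was later established for the antiinvolutive type by Erofeev and Ivanov \cite{EI20}, and for the equimodular elliptic type by Nurmatov et al.\ \cite{NSRKM,NRKM}.

Sauer \cite{Sau70} asked for flexible examples with skew faces, and Nawratil \cite{Naw22} found the first non-trivial ones. Aikyn et al.\ \cite{Aik24} extended the orthodiagonal involutive type to skew faces. Closest to our work is that of Liu, Ouyang and Michels \cite{LOM24}. They sort the polyhedra without (anti)deltoid vertices into eleven classes, defined over $\C$ by the degrees of the extensions between the fields $\C(x_i)$, and we start from the same fields. Liu \cite{Liu26} constructs the complex solutions in which all four vertex equations are reducible, and describes the general problem as largely unsolved. Fields of this kind also appear in Gaifullin's classification of flexible cross-polytopes \cite{Gai14}; our Lemma \ref{lem:Triangle} parallels his distinction between classical and exotic octahedra.

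\subsection{Organization of the paper}
Section \ref{sec:Prelim} sets up the equations and shows how to recover a polyhedron from its motion. Section \ref{sec:List} contains the classification and three corollaries. Sections \ref{sec:One} and \ref{sec:Two} treat one vertex and two coupled vertices. Section \ref{sec:Proof} proves that the list is complete. Section \ref{sec:Ex} proves that every class is needed and deduces the corollaries. All references to \cite{Izm17}, including the comparison of the lists, concern its arXiv version.

\section{Notation and preliminaries}
\label{sec:Prelim}

\subsection{Angles and twists}
Indices are taken modulo $4$, and $\I$ is the imaginary unit. The base is $A_1A_2A_3A_4$, the side faces are $F_i=A_{i-1}A_iB_iC_{i-1}$, and the triangles are $B_iA_iC_i$. As in \cite{Izm17}, the angles
\[
\alpha_i=\angle A_{i-1}A_iB_i,\quad \beta_i=\angle B_iA_iC_i,\quad \gamma_i=\angle C_iA_iA_{i+1},\quad \delta_i=\angle A_{i-1}A_iA_{i+1}
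\]
are assumed to lie in $(0,\pi)$.

Let $\phi_i$ be the angle of the right-handed rotation about $\overrightarrow{A_{i-1}A_i}$ that takes the half-plane opposite to $A_{i+1}$ to the half-plane containing $B_i$. Let $\psi_i$ be the angle of the right-handed rotation about $\overrightarrow{A_iA_{i+1}}$ that takes the half-plane opposite to $A_{i-1}$ to the one containing $C_i$. Since $F_i$ and the base are rigid, the \emph{twist}
\[
\tau_i=\phi_i-\psi_{i-1}
\]
is constant. The twists are multiples of $\pi$ if the faces are planar, and they vanish if the faces are also convex.

\begin{lem}
\label{lem:Eq}
The positions of the polyhedron correspond to the real solutions of the system formed by $\phi_i=\psi_{i-1}+\tau_i$ and, at each vertex, by
\begin{equation}
\label{eq:Trig}
\sin\phi\sin\psi=d\cos\phi\cos\psi+p\cos\phi+q\cos\psi+r,
\end{equation}
where
\[
d=\cos\delta,\quad p=\sin\delta\cot\gamma,\quad q=\sin\delta\cot\alpha,\quad r=\frac{\cos\beta-\cos\alpha\cos\gamma\cos\delta}{\sin\alpha\sin\gamma}.
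\]
Conversely, fix a base and arbitrary real $p_i,q_i,r_i,\tau_i$. If the system has a curve of real solutions on which every $\phi_i$ varies, then it comes from a polyhedron.
\end{lem}
\begin{proof}
Give the base edges at the vertex the directions $u=(1,0,0)$ and $v=(\cos\delta,\sin\delta,0)$. The two other edges then have the directions
\begin{gather*}
u\cos\alpha+(0,-\cos\phi,\sin\phi)\sin\alpha,\\
v\cos\gamma+(-\sin\delta\cos\psi,\cos\delta\cos\psi,\sin\psi)\sin\gamma.
\end{gather*}
Equation \eqref{eq:Trig} says that their scalar product is $\cos\beta$. Conversely, $p$ and $q$ determine $\gamma$ and $\alpha$, and by \eqref{eq:Trig} these two directions enclose a constant angle $\beta$. It is neither $0$ nor $\pi$, because circular cones with different axes share only finitely many lines.
\end{proof}

With $x=\tan\frac\phi2$ and $y=\tan\frac\psi2$, equation \eqref{eq:Trig} becomes Bricard's equation
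\begin{equation}
\label{eq:Bricard}
c_{22}x^2y^2+c_{20}x^2+c_{02}y^2+c_{00}=4xy.
\end{equation}
The coefficients are related by the invertible substitution
\begin{align*}
c_{22}&=d-p-q+r, & c_{20}&=-d-p+q+r,\\
c_{00}&=d+p+q+r, & c_{02}&=-d+p-q+r.
\end{align*}
We regard \eqref{eq:Bricard} as a curve of bidegree $(2,2)$ in $(\CP^1)^2$.

We use the following terms and facts from \cite[Sections 2.4 and 4]{Izm17}. A vertex is \emph{orthodiagonal} if $\cos\alpha\cos\gamma=\cos\beta\cos\delta$, which is the same as $dr=pq$. It is \emph{elliptic} if no sum $\alpha\pm\beta\pm\gamma\pm\delta$ lies in $2\pi\Z$. It is a \emph{deltoid}, respectively an \emph{isogram}, if its angles form two equal adjacent, respectively opposite, pairs; the prefix \emph{anti} replaces ``equal'' by ``supplementary''. The curve \eqref{eq:Bricard} is reducible only for (anti)deltoids and (anti)isograms. In that case each component with non-constant $x$ and $y$ has, up to exchanging $x$ with $y$, the form
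\begin{equation}
\label{eq:Comp}
y^{\pm1}=kx\qquad\text{or}\qquad y^{\pm1}=kx+l/x.
\end{equation}

Replacing $B_i$ or $C_i$ by its reflection in $A_i$ is called \emph{switching}. It adds $\pi$ to $\phi_i$ or $\psi_i$ and to one twist, and it has no effect on flexibility.

\subsection{Algebraic reformulation}
A \emph{flexion} is a non-constant real analytic path of positions. The positions form a real algebraic set, so a polyhedron is flexible if and only if it has a flexion. A flexion is \emph{trivial} if some $\phi_i$ is constant.

Put $x_i=\tan\frac{\phi_i}2$. The equation at $A_i$ takes the form $P_i(x_i,x_{i+1})=0$, where $P_i$ is a non-zero form of bidegree $(2,2)$.

Call two non-constant functions \emph{linked} if they satisfy a non-zero polynomial equation of degree at most two in each variable. A \emph{cycle} is a quadruple of real meromorphic functions on an interval in which cyclically consecutive functions are linked. Thus a non-trivial flexion is a cycle. A cycle \emph{has a diagonal} if two opposite functions are linked too. Cycles are \emph{equivalent} if they differ by a real M\"obius transformation of each function, a dihedral renumbering, and a local change of the parameter.

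To a cycle $(x_1,\dots,x_4)$ we attach the fields
\[
K_i=\C(x_i),\qquad E_i=K_iK_{i+1},\qquad L=K_1K_2K_3K_4,
\]
and the compact Riemann surface $C$ with function field $L$. Complex conjugation preserves these fields, and $C$ has infinitely many real points. The functions $x_i$ and $x_j$ are linked if and only if $K_iK_j$ has degree at most two over both $K_i$ and $K_j$.

\subsection{From cycles back to polyhedra}
View the range $\R\cup\{\infty\}$ of a real function as the boundary of the hyperbolic upper half-plane. Given two linked functions, choose a geodesic in each of the two half-planes. We call these geodesics \emph{axes} if, after their ends are moved to $0$ and $\infty$, the irreducible equation between the functions has the form \eqref{eq:Comp}, or has bidegree $(2,2)$ and the form \eqref{eq:Bricard}. The axes are found as follows.
\begin{itemize}
\item In bidegree $(1,1)$, take any geodesic and its image.
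\item If $y$ is a rational function of $x$ of degree two, take for $x$ any geodesic at whose ends $y$ has equal values. This determines the other axis.
\item In bidegree $(2,2)$ there are at most three choices. The reflections in the axes act on a smooth curve as a half-period translation. A singular curve becomes an affine conic when its singular point is moved to $(\infty,\infty)$, and they act on it as the central symmetry. (See the proof of Lemma \ref{lem:Genus}.)
\end{itemize}

\begin{prop}
\label{prop:Build}
Up to renumbering, the polyhedra with a flexion equivalent to a given cycle $(y_1,\dots,y_4)$ are exactly those obtained as follows.
\begin{enumerate}
\item Choose axes for every pair $(y_i,y_{i+1})$, such that the two axes in the half-plane of $y_i$ have a common point $o_i$.
\item Let $\tan\frac{\psi_{i-1}}2$ and $\tan\frac{\phi_i}2$ be real M\"obius functions of $y_i$ that take the same value $\pm\I$ at $o_i$, and the values $0,\infty$ at the ends of the respective axis.
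\item At each vertex choose an equation \eqref{eq:Bricard} satisfied by these functions, such that the $d_i$ are the cosines of the angles of some base. Read off the remaining angles from Lemma \ref{lem:Eq}.
\end{enumerate}
\end{prop}
\begin{proof}
A real M\"obius transformation of $\tan\frac\phi2$ that fixes $\pm\I$ adds a constant to $\phi$. So step (2) defines constant twists, and Lemma \ref{lem:Eq} gives the polyhedron. Conversely, for a polyhedron the imaginary half-axes of $\tan\frac{\phi_i}2$ and $\tan\frac{\psi_i}2$ are axes, and they pass through $\I$.
\end{proof}

It is therefore enough to describe flexions up to equivalence.

\section{The list of flexible Kokotsakis polyhedra}
\label{sec:List}

\begin{mainthm}
Every flexion of a Kokotsakis polyhedron with quadrangular base, with planar or skew faces, belongs to one of the following classes.
\begin{enumerate}
\item Linear compound.
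\item Equimodular.
\item Involutive.
\item Chimera.
\item Landen.
\item Humbert.
\item Trivial.
\end{enumerate}
Each class contains a flexion of a polyhedron in $\R^3$ that belongs to no other class.
\end{mainthm}

The first five classes are defined below by normal forms of cycles, and Proposition \ref{prop:Build} produces all their polyhedra. The last two are defined by conditions on the angles. The names of the first four classes are borrowed from \cite{Izm17}, but the classes are drawn differently and overlap. For example, the isogonal flexions lie in all four.

Throughout, $f_1,\dots,f_4$ are real rational functions of degree one or two.

\subsection{Linear compound type}
Here $x_3=x_1$, while $x_2$ and $x_4$ are arbitrary functions linked to $x_1$.

\subsection{Equimodular type}
\label{sec:Equi}
All $x_i$ are functions of degree at most two on one curve of genus zero or one. Explicitly, either $x_i=f_i(t)$ for all $i$, or $x_i$ is the slope of the line that joins a variable point of a smooth real plane cubic to a fixed real point $O_i$ of this cubic.

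\subsection{Involutive type}
The variables separate:
\[
f_1(x_1)=f_2(x_2)=f_3(x_3)=f_4(x_4).
\]

\subsection{Chimeras}
The functions $x_1,x_2,x_3$ are as in Section \ref{sec:Equi}, and
\[
f_1(x_1)=f_3(x_3)=f_4(x_4).
\]
In other words, $f_1,f_3,f_4$ are arbitrary, and $x_2$ is any real function of degree at most two on a component of the curve $f_1(x_1)=f_3(x_3)$.

\subsection{Landen type}
\label{sec:Landen}
Let $\lambda,\mu\ne0$ be real, and let $B$ be a real polynomial of degree at most one in each of two variables. The normal form is
\begin{equation}
\label{eq:Landen}
x_4=x_1+\frac\lambda{x_1},\quad x_3=x_2+\frac\mu{x_2},\quad
\Bigl(x_1-\frac\lambda{x_1}\Bigr)\Bigl(x_2-\frac\mu{x_2}\Bigr)=B(x_4,x_3).
\end{equation}
The last equation must define an irreducible curve of bidegree $(2,2)$ in $x_1,x_2$. The cycle closes because squaring this equation gives
\[
(x_4^2-4\lambda)(x_3^2-4\mu)=B(x_4,x_3)^2.
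\]
When the curves at $A_1$ and $A_3$ have genus one, they are related by an isogeny of degree two, which explains the name.

Here is an example with planar faces and zero twists.
\begin{equation}
\label{eq:Table}
\begin{array}{c|cccc}
&\alpha&\beta&\gamma&\delta\\ \hline
A_1&90^\circ&\arccos(1/\sqrt3)&90^\circ&60^\circ\\
A_2&90^\circ&90^\circ&60^\circ&120^\circ\\
A_3&120^\circ&120^\circ&120^\circ&60^\circ\\
A_4&60^\circ&90^\circ&90^\circ&120^\circ
\end{array}
\end{equation}
It can be built from three rhombi with angle $60^\circ$, two squares and four triangles.

\subsection{Humbert type}
\label{sec:Humbert}
Put
\[
(\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_4)=(\alpha_1,\gamma_2,\alpha_3,\gamma_4),\qquad n_i=1-\frac{\sin^2\beta_i}{\sin^2\epsilon_i}.
\]
This class consists of the non-trivial flexions of the polyhedra that satisfy the following conditions, up to switching and renumbering.
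\begin{enumerate}
\item The base is a rectangle, and $\gamma_1=\alpha_2=\gamma_3=\alpha_4=\frac\pi2$.
\item $\tau_2=\tau_4=0$ and $\tau_1,\tau_3\in\{\pm\frac\pi2\}$.
\item $\cos\beta_1\cos\beta_2=\cos\epsilon_1\cos\epsilon_2$ and $\cos\beta_3\cos\beta_4=\cos\epsilon_3\cos\epsilon_4$.
\item $n_1n_3=n_2n_4=n_1+n_2-n_1n_2\ne0$.
\end{enumerate}
Every solution of these conditions is realized by a flexible polyhedron in $\R^3$. An example is $\epsilon_1=\epsilon_3=\beta_2=\beta_4=\frac\pi2$, $\epsilon_2=\epsilon_4=\frac\pi3$, $\cos\beta_1=\cos\beta_3=1/\sqrt3$. The curve $C$ has genus five and is a Humbert curve, that is, an intersection of three diagonal quadrics in $\CP^4$, see \cite{Edge51}.

\subsection{Trivial type}
\label{sec:Triv}
Some side faces rest, and the others form runs of at most three consecutive faces. At both ends of a run, the outer edge of the resting face lies on the hinge line of the moving face. If $F_i$ rests and $F_{i+1}$ moves, this means
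\[
\phi_i=\pi,\ \alpha_i=\delta_i,\ \beta_i=\gamma_i\qquad\text{or}\qquad \phi_i=0,\ \alpha_i+\delta_i=\beta_i+\gamma_i=\pi,
\]
and the condition at the other end is symmetric. The run then moves as an open chain, with no constraint from its ends.

\subsection{Consequences}

\begin{cor}
\label{cor:Planar}
No polyhedron with planar faces is of Humbert type. The angles \eqref{eq:Table} belong to a five-parameter family of angles of flexible polyhedra with planar convex faces that are of Landen type and do not appear in the list of \cite{Izm17}.
\end{cor}

Let $\mathcal R_i$ be the resultant of the forms $P_{i-1}$ and $P_i$ with respect to $x_i$; it has bidegree $(4,4)$. Stachel's conjecture, read for these forms, says that one of them is reducible for every flexible polyhedron with planar faces. It was confirmed in \cite{EI20} on the basis of the list in \cite{Izm17}. The next statement reproves it and finds all exceptions with skew faces.

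\begin{cor}
\label{cor:Stachel}
The four resultants of a flexible polyhedron are all irreducible if and only if the polyhedron is of Humbert type.
\end{cor}

Finally, for generic vertices there is very little room for twists.

\begin{cor}
\label{cor:Generic}
Suppose that all $P_i$ are irreducible and no vertex is orthodiagonal. If some twist is not a multiple of $\pi$, then in every flexion $\phi_{i+2}\pm\phi_i$ is constant for some $i$ and some sign.
\end{cor}

\section{Configuration space of a vertex}
\label{sec:One}
Consider a non-trivial flexion and a vertex whose curve $Z$, given by \eqref{eq:Bricard}, is irreducible. Equivalently, $E=\C(x,y)$ has degree two over both $\C(x)$ and $\C(y)$. The involutions of $E$ over these two subfields are the \emph{foldings}. The involution $\iota\colon(x,y)\mapsto(-x,-y)$ is the \emph{mirror}.

The reduced discriminant of \eqref{eq:Bricard} with respect to $y$ is
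\[
D(x)=4x^2-(c_{22}x^2+c_{02})(c_{20}x^2+c_{00})=(1+x^2)^2\Delta(\phi),
\]
where
\[
\Delta(\phi)=\sin^2\phi+(d\cos\phi+q)^2-(p\cos\phi+r)^2.
\]
We view $D$ as a binary quartic. Its zeros of odd order are the branch points of $E$ over $\C(x)$, and $D\ge0$ along the flexion. Everything below also holds with $\phi$ and $\psi$ exchanged.

\begin{lem}
\label{lem:Disc}
There are real numbers $\kappa>0$ and $c_-<c_+$, with $c_-<1$ and $c_+>-1$, such that
\[
\Delta=\kappa(c_+-\cos\phi)(\cos\phi-c_-).
\]
Hence $D$ is a positive multiple of a product $H_+H_-$ of real binary quadratic forms with $H_++H_-=1+x^2$.
\end{lem}
\begin{proof}
As a polynomial in $\cos\phi$, the function $\Delta$ is quadratic with leading coefficient $d^2-1-p^2<0$. It is non-negative at infinitely many points of $[-1,1]$, and so positive at one of them. This gives the factorization. Put $H_\pm=\pm(1+x^2)(c_\pm-\cos\phi)/(c_+-c_-)$.
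\end{proof}

A twist acts on the homogeneous coordinates of $x$ by a rotation. So the form $1+x^2$ is the same for the two vertices of a base edge.

\begin{lem}
\label{lem:Genus}
Either $E$ has genus one and the mirror is a half-period translation, or $E$ has genus zero and the product of the foldings has infinite order.
\end{lem}
\begin{proof}
This can be read off from the parametrizations in \cite{Izm17}; here is a direct argument. The curve $Z$ has arithmetic genus one, so it has at most one singular point. The fixed points of $\iota$ in $(\CP^1)^2$ form the set $\{0,\infty\}^2$, and any of them that lies on $Z$ is singular. Thus on a smooth $Z$ the involution $\iota$ has no fixed points and is a translation.

If $Z$ is singular, then $E$ has genus zero and $\iota$ fixes the singular point. After switching, this point is $(\infty,\infty)$. Then $c_{22}=0$, and $c_{20}c_{02}\ne0$ by irreducibility. We have $\Delta(\pi)=0$, so $c_-=-1$. Comparing the coefficients of $x^2$ in $D$ gives
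\[
4-c_{20}c_{02}=2\kappa(c_++1)>0.
\]
The foldings are the linear maps $(x,y)\mapsto(x,4x/c_{02}-y)$ and $(x,y)\mapsto(4y/c_{20}-x,y)$. Their product has trace $16/(c_{20}c_{02})-2\notin[-2,2]$, so it has infinite order. The same is true of its restriction to the conic $Z$, which spans the plane.
\end{proof}

\begin{lem}
\label{lem:Orth}
If $f(x)=g(y)$ for rational functions $f,g$ of degree one or two, then the vertex is orthodiagonal.
\end{lem}
\begin{proof}
Clearing denominators gives the equation of $Z$, whose $3\times3$ matrix of coefficients therefore has rank at most two. In the basis $1,\cos,\sin$ its determinant is $\pm(dr-pq)$.
\end{proof}

\section{Configuration space of two coupled vertices}
\label{sec:Two}
The two alternatives of the next lemma extend the reducible and the involutive couplings of \cite{Izm17}.

\begin{lem}
\label{lem:Triangle}
Let $x_1,x_2,x_3$ be pairwise linked, and put $M=K_1K_2K_3$. Then at least one of the following holds.
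\begin{itemize}
\item[(a)] $[M:K_i]\le2$ for $i=1,2,3$.
\item[(b)] The three fields have a common subfield $S$ with $[K_i:S]\le2$ for $i=1,2,3$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\{i,j,k\}=\{1,2,3\}$. We have $[M:K_iK_j]\le2$ and $[K_iK_j:K_i]\le2$. Suppose that (a) fails, say $[M:K_1]=4$. Then $K_1K_2$ and $K_1K_3$ have index two in $M$.

If $K_2K_3=M$, then $[M:K_2]\le2$. Hence $K_2=K_1K_2$, and likewise $K_3=K_1K_3$. So (b) holds with $S=K_1$.

Otherwise each $K_jK_k$ is the fixed field of an involution $\sigma_i$ of $M$, which moves $x_i$ and fixes $x_j$ and $x_k$. The distinct involutions $\sigma_j,\sigma_k$ fix $K_i$, and $[M:K_i]\le4$. Therefore they commute and generate a group of order four with fixed field $K_i$. This group does not contain $\sigma_i$. So the three involutions generate a group of order eight, and its fixed field satisfies (b).
\end{proof}

\begin{lem}
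\label{lem:Twist}
If in a non-trivial flexion $P_{i-1}$ and $P_i$ are irreducible and $E_{i-1}=E_i$, then $\tau_i\in\pi\Z$.
\end{lem}
\begin{proof}
The two vertices have the same branch points over $K_i$. By Lemma \ref{lem:Disc}, both $\cos\phi_i$ and $\cos\psi_{i-1}$ are real and finite at these points. At a non-real branch point, the real parts of $\phi_i$ and $\psi_{i-1}$ thus lie in $\pi\Z$, and we are done.

Suppose that all branch points are real. The quotient of the two discriminants has only zeros and poles of even order, and it is positive at some real point. So both vertices define the same set $\{\Delta\ge0\}$ on the circle of angles. This set is a proper arc or a pair of arcs. Only one reflection of the circle preserves the arc, respectively exchanges the two arcs. Both $\phi_i\mapsto-\phi_i$ and $\psi_{i-1}\mapsto-\psi_{i-1}$ do so, hence they coincide.
\end{proof}

\section{Proof of the classification theorem}
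\label{sec:Proof}

\subsection{Trivial flexions}
Let $F_i$ rest and $F_{i+1}$ move. The point $C_i$ rotates about the line $A_iA_{i+1}$, and the angle $B_iA_iC_i$ stays constant if and only if $B_i$ lies on this line. The formulas in the proof of Lemma \ref{lem:Eq} turn this into the conditions of Section \ref{sec:Triv}. From now on the flexion is non-trivial.

\subsection{Flexions with a diagonal}
Let $x_1$ and $x_3$ be linked. If $K_1=K_3$, we have a linear compound. Otherwise apply Lemma \ref{lem:Triangle} to $x_1,x_j,x_3$ for $j=2$ and $j=4$.

In case (a) we have $M=K_1K_3$, because $K_1K_3$ properly contains $K_1$ or $K_3$. This field has genus at most one. In case (b) we have $S=K_1\cap K_3$, because this intersection is properly contained in $K_1$ or $K_3$. So neither $M$ nor $S$ depends on $j$, and both are invariant under conjugation.

By L\"uroth's theorem over $\R$, the field $S$ has a real generator. If $M$ has genus zero, it has a real generator as well, since its curve has real points. If $M$ has genus one, its curve is a real plane cubic. A real function of degree two on the cubic is the projection from a real point of it, up to a real M\"obius transformation.

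Thus the flexion is equimodular if (a) holds for both $j$, involutive if (b) holds for both, and a chimera otherwise.

\subsection{Flexions without a diagonal}
For the rest of this section there is no diagonal. Then $K_1K_3$ has degree greater than two over $K_1$ or $K_3$. Over the same field, $K_1K_2K_3$ and $K_1K_4K_3$ have degrees dividing four. Hence these three fields coincide, and the degree is four. The same argument applies to $K_2K_4$. We conclude that
\[
L=K_1K_3=K_2K_4,
\]
and that $[L:K_i]=4$ for two consecutive indices $i$.

Since $L=E_i(x_{i+2})$, we have $[L:E_i]\le2$. Let $s_i$ generate the Galois group of $L/E_i$; we also regard it as an automorphism of $C$. It commutes with conjugation, because $E_i$ is invariant.

Since $L=E_{i-1}E_i$, the extension $L/K_i$ is Galois of degree at most four. The degree is four if and only if $s_{i-1}$ and $s_i$ are both non-trivial. In that case they are distinct, they commute, and their common fixed field is $K_i$. In particular, at least three of the $s_i$ are non-trivial.

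\subsection{Three involutions}
Let $s_1=\id$. Then $L=K_1K_2$, and $K_1$, $K_2$ are the fixed fields of $s_4$, $s_2$. The involution $s_3$ commutes with $s_4$ and $s_2$ and differs from both. So it acts on $K_1$ and $K_2$ by real involutions, with fixed fields $K_4$ and $K_3$. After passing to an equivalent cycle we have
\[
s_3(x_1,x_2)=(\lambda/x_1,\mu/x_2),\qquad x_4=X_+,\qquad x_3=Y_+,
\]
where $X_\pm=x_1\pm\lambda/x_1$ and $Y_\pm=x_2\pm\mu/x_2$.

The irreducible equation between $x_1$ and $x_2$ has bidegree $(2,2)$. After division by $x_1x_2$, it is a linear combination of the nine products of $1,X_+,X_-$ with $1,Y_+,Y_-$. It is unique up to a factor, so it is even or odd under $s_3$.

If it is even, it reads $cX_-Y_-=B(X_+,Y_+)$. Here $c\ne0$, since $K_3\ne K_4$. This is the Landen type.

If it is odd, it reads $X_-/\ell(X_+)=Y_-/\ell'(Y_+)$ with polynomials $\ell,\ell'$ of degree at most one. Then $K_1$ and $K_2$ are quadratic over a common subfield, so $s_2$ and $s_4$ commute. The four points $X_-=Y_-=0$ lie on the curve, and at most one of them is singular. So $s_3$ has a fixed point on $C$. As $C$ has genus at most one, $E_3$ has genus zero. But its foldings are induced by $s_2$ and $s_4$, and they commute. This contradicts Lemma \ref{lem:Genus}.

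\subsection{Four involutions}
Now let all $s_i$ be non-trivial. Then every $P_i$ is irreducible, and the foldings of $E_i$ are induced by $s_{i\pm1}$. We have $s_i\ne s_{i+2}$, because $E_iE_{i+2}=L$. Let $g$ be the genus of $C$, and let $V$ be its space of holomorphic differentials with the standard Hermitian product.

We use the following classical facts \cite[Chapters III and V]{FK92}. If $g\ge2$, then $\operatorname{Aut}C$ is finite, its point stabilizers are cyclic, and an automorphism $\rho\ne\id$ has exactly
\begin{equation}
\label{eq:Lef}
2-2\operatorname{Re}\operatorname{tr}(\rho^*|V)
\end{equation}
fixed points. In particular, the action on $V$ is faithful.

\begin{lem}
Every $E_i$ has genus one.
\end{lem}
\begin{proof}
Suppose that $E_1$ has genus zero. By Lemma \ref{lem:Genus}, $\rho=s_2s_4$ has infinite order, so $g\le1$. Since $\rho$ commutes with $s_1$ and $s_3$, it permutes the fixed points of each. If $g=1$, then $s_1$ has four fixed points, so a power of $\rho$ fixes a point and has finite order. If $g=0$, then $\rho^2$ fixes all fixed points of $s_1$ and $s_3$. There are at least three of them, so $\rho^2=\id$. Both cases are contradictory.
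\end{proof}

Thus the $s_i$-invariant differentials form a line, spanned by a real differential $\omega_i$, and $R_i=-s_i^*$ is the unitary reflection along $\omega_i$. On ratios of differentials, $s_i$ and $R_i$ act in the same way. Restrictions of the following kind on involutions with elliptic quotients are classical, compare \cite{Acc94}.

\begin{lem}
The spaces $U=\langle\omega_1,\omega_3\rangle$ and $W=\langle\omega_2,\omega_4\rangle$ are orthogonal planes. Either $g=4$ and both $s_1s_3$ and $s_2s_4$ have order three, or $g=5$ and all $s_i$ commute.
\end{lem}
\begin{proof}
The involutions $s_{i\pm1}$ commute with $s_i$, so each sends $\omega_i$ to $\pm\omega_i$. The sign is minus, since otherwise $\omega_i$ would descend to a projective line. Hence $\omega_i\perp\omega_{i\pm1}$ and $g\ge2$. By faithfulness $R_i\ne R_{i+2}$. So $U$ and $W$ are orthogonal planes, and $g\ge4$.

Let $n\ge2$ be the order of $\rho=s_1s_3$. It acts trivially on $U^\perp$ and with determinant one on $U$. A suitable power of it has the eigenvalues $e^{\pm2\pi\I/n}$ on $U$, and \eqref{eq:Lef} gives
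\[
6-2g-4\cos(2\pi/n)\ge0.
\]
So $(g,n)$ is $(4,2)$, $(4,3)$ or $(5,2)$.

In the first case $\rho$ has exactly two fixed points. Its invariant differentials form a plane, so $\rho\ne s_2$, and $s_1,s_2,s_3$ generate $(\Z/2)^3$. This group permutes the two fixed points, so a non-cyclic subgroup fixes one of them, which is impossible. The same argument applies to $s_2s_4$.
\end{proof}

\subsubsection{Genus four does not occur}
Let $g=4$. The reflections generate $\Gamma=S_3\times S_3$, with one factor acting on $U$ and the other on $W$. Choose non-zero real $\xi_0\in U$ fixed by $R_1$ and $\eta_0\in W$ fixed by $R_2$. Their orbits $\xi_0,\xi_1,\xi_2$ and $\eta_0,\eta_1,\eta_2$ have zero sums.

\smallskip
\noindent\emph{Step 1: the curve.}
The group $(\Z/3)^2$ acts faithfully on $C$ and does not embed into $\mathrm{PGL}_2(\C)$, so $C$ is not hyperelliptic. Its canonical model is therefore the complete intersection of a unique irreducible quadric with a cubic \cite[Example IV.5.2.2]{Har77}. The quadric is a semi-invariant of $\Gamma$, and by complete reducibility the cubic can be chosen to be one.

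Semi-invariants are invariant under $(\Z/3)^2$. In degree two, these invariants are spanned by $\sum\xi_k^2$ and $\sum\eta_k^2$. In degree three they are spanned by $\xi_0\xi_1\xi_2$, $\eta_0\eta_1\eta_2$ and the two Vandermonde products, which belong to two distinct non-trivial characters of $\Gamma$. A product of non-zero linear forms does not vanish on $C$, and $C$ has infinitely many real points. So after a real rescaling of $\eta_0$ the equations are
\[
\xi_0^2+\xi_1^2+\xi_2^2=\eta_0^2+\eta_1^2+\eta_2^2,\qquad \xi_0\xi_1\xi_2=\lambda\,\eta_0\eta_1\eta_2
\]
with real $\lambda\ne0$. Changing the sign of $\eta_0$ and exchanging the roles of $U$ and $W$ if necessary, we may assume $0<\lambda\le1$.

The real function $x=\xi_0/\eta_0$ lies in $K_2$. Its degree on $C$ is a positive multiple of four and at most $2g-2=6$, so it generates $K_2$. Put $u=(\xi_1-\xi_2)/\eta_0$ and $v=(\eta_1-\eta_2)/\eta_0$. Then $E_2=K_2(u)$ and $E_1=K_2(v)$. The equations become $3x^2+u^2=3+v^2$ and $x(x^2-u^2)=\lambda(1-v^2)$, that is,
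\[
(x-\lambda)u^2=x^3+3\lambda x^2-4\lambda,\qquad (x-\lambda)v^2=T(x)-\lambda,
\]
where $T(x)=4x^3-3x$. Since $E_2$ and $E_1$ have genus one, each of the quartics
\[
D=(x-\lambda)(x^3+3\lambda x^2-4\lambda),\qquad \widetilde D=(x-\lambda)(T(x)-\lambda)
\]
has four distinct roots. In particular $\lambda\ne1$. Both are non-negative along the flexion. So, up to positive factors, they are the discriminants of the vertices $A_2$ and $A_1$ in the coordinate $x$.

\smallskip
\noindent\emph{Step 2: the factorizations.}
By Lemma \ref{lem:Disc} there is a positive definite quadratic form
\[
N=H_++H_-=\widetilde H_++\widetilde H_-
\]
such that $H_+H_-$ and $\widetilde H_+\widetilde H_-$ are positive multiples of $D$ and $\widetilde D$. All four summands then have positive leading coefficients. We scale $N$ to be monic.

The cubic factor of $D$ vanishes where $T(1/x)=1/\lambda>1$. So it has a single real root $a\in(0,1)$, and $\lambda=a^3/(4-3a^2)$. The monic real quadratic factors of $D$ are $(x-\lambda)(x-a)$ and $x^2+(3\lambda+a)x+4\lambda/a$. They differ by $(2\lambda+a)(2x+a)$.

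The polynomial $T-\lambda$ has two negative roots and one root $b\in(\sqrt3/2,1)$. The forms $\widetilde H_\pm$ are nowhere both negative, so one of them has the two negative roots. The monic factors are thus $(x-\lambda)(x-b)$ and $x^2+bx+\lambda/(4b)$. They differ by $b(4b^2-1)(x-x_0)$, where $x_0=\lambda/(4b^2)$.

It follows that for some real $\nu,\tilde\nu$,
\[
N=(x-\lambda)(x-a)+\nu(2x+a)=(x-\lambda)(x-b)+\tilde\nu(x-x_0).
\]
Substituting $x=x_0$ gives
\begin{equation}
\label{eq:Nu}
\nu(2x_0+a)=(\lambda-x_0)(b-a).
\end{equation}

\smallskip
\noindent\emph{Step 3: the contradiction.}
From $\lambda=a^3/(4-3a^2)$ we get
\[
a-\lambda=\frac{4a(1-a^2)}{4-3a^2},\qquad \lambda-T(a)=\frac{12a(1-a^2)^2}{4-3a^2}.
\]
Since $\lambda=T(b)$, this yields
\[
\lambda(b-a)(4a^2+4ab+4b^2-3)=\lambda(\lambda-T(a))=\tfrac34a^2(a-\lambda)^2.
\]
As $4b^2>3$, we see first that $b>a$, and then that $\lambda(b-a)<\frac3{32}(a-\lambda)^2$. Now \eqref{eq:Nu} and $\lambda/4<x_0<\lambda$ give
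\[
\nu(2a+\lambda)<\tfrac32\lambda(b-a)<\tfrac9{64}(a-\lambda)^2.
\]
Therefore
\[
N\Bigl(\frac{a+\lambda}2\Bigr)=-\tfrac14(a-\lambda)^2+\nu(2a+\lambda)<0,
\]
although $N$ is positive definite. So $g\ne4$.

\subsubsection{Genus five}
\label{sec:Five}
Now the reflections commute, so $\omega_1,\dots,\omega_4$ are pairwise orthogonal. Complete them to a basis by a real differential $\omega_0$ fixed by all $R_i$. (The label $0$ is not identified with $4$ here.) Then $R_i$ changes the sign of $\omega_i$ only, and the $s_i$ generate $(\Z/2)^4$.

\smallskip
\noindent\emph{Step 1: an order on the five labels.}
The multiplication map from $\operatorname{Sym}^2V$ to the holomorphic quadratic differentials has a kernel of dimension at least $15-12=3$, and this kernel is invariant under the $R_i$. The ten products $\omega_k\omega_l$ with $k\ne l$ belong to ten distinct non-trivial characters, and none of them lies in the kernel. Hence the kernel consists of relations between the squares $\omega_k^2$. No two squares are proportional, so they span a real plane.

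At a general real point of $C$, all five squares are positive with respect to a real local parameter. So they lie in an open half-plane, and we order the labels $0,\dots,4$ by their directions in it. Of any three squares, the middle one is a positive combination of the other two. This relation defines a conic, and changing the sign of the middle coordinate fixes no real point of this conic.

\smallskip
\noindent\emph{Step 2: the mirrors.}
Fix a vertex $A_i$ and put $j=i+2$. The products $s_{i-1}s_{i+1}$ and $s_js_{j\pm1}$ induce three different involutions of $E_i$ that preserve $\omega_i$. They are therefore the three half-period translations, and by Lemma \ref{lem:Genus} one of them is the mirror $\iota_i$.

It is not the first. Otherwise $s_{i+1}$ would act as $(\phi_i,\psi_i)\mapsto(-\phi_i,\psi_i)$, and \eqref{eq:Trig} would give $\sin\phi_i\sin\psi_i=0$. So $\iota_i$ is induced by $s_js_{j'}$, where $j'$ is one of the two cyclic neighbors of $j$. Denote the other neighbor by $j''$.

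The ratios of $\omega_0,\omega_j,\omega_{j-1}$ lie in $K_i$, and those of $\omega_0,\omega_j,\omega_{j+1}$ lie in $K_{i+1}$. They define real maps from the $x_i$-line and the $x_{i+1}$-line to two conics of Step 1. The mirror has real fixed points on both lines, hence on both conics. On the conic $\{0,j,j'\}$ it acts by changing the sign of $\omega_0$, and on the conic $\{0,j,j''\}$ by changing the sign of $\omega_j$. Thus for every $j$:
\[
0\text{ is not between }j\text{ and }j',\qquad j\text{ is not between }0\text{ and }j''.
\]
Taking $j$ next to $0$ in the order, we see that $j''$ lies on the other side of $0$. So both sides are non-empty, and each contains a pair $\{j,j'\}$. After a cyclic renumbering, the sides are $\{1,2\}$ and $\{3,4\}$. Hence $\iota_1,\iota_2$ are induced by $s_3s_4$, and $\iota_3,\iota_4$ by $s_1s_2$.

\smallskip
\noindent\emph{Step 3: twists and right angles.}
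On $K_2$ the two mirrors coincide, and the same is true on $K_4$. So $\tau_2=\tau_4=0$ after switching.

On $K_1$, the involution $s_3$ acts as $\iota_1$, that is, by $\phi_1\mapsto-\phi_1$. The involution $s_2$ acts as $\iota_4$, that is, by $\phi_1\mapsto2\tau_1-\phi_1$. These two reflections are distinct and commute, so $\tau_1=\pm\frac\pi2$. Now $s_2$ acts at $A_1$ by $(\phi_1,\psi_1)\mapsto(\pi-\phi_1,\psi_1)$, and \eqref{eq:Trig} gives $d_1=p_1=0$. Similarly, $s_3$ gives $d_4=q_4=0$. The same argument on $K_3$ gives $\tau_3=\pm\frac\pi2$ and $d_3=p_3=d_2=q_2=0$.

The base is a rectangle: for its edge vectors $e_i$, the sums $e_1+e_3$ and $e_2+e_4$ are opposite and orthogonal, hence zero. This proves conditions (1) and (2) of Section \ref{sec:Humbert}.

\smallskip
\noindent\emph{Step 4: the remaining angles.}
Put $m_i=\cot\epsilon_i$ and
\[
(S_1,S_2,S_3,S_4)=(\sin\phi_1,\sin\psi_2,\sin\phi_3,\sin\psi_4).
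\]
Under conditions (1) and (2) we have $r_i=\cos\beta_i/\sin\epsilon_i$, $S_4=\pm\cos\phi_1$ and $S_3=\pm\cos\psi_2$. The system of Lemma \ref{lem:Eq} becomes
\begin{equation}
\label{eq:HumSys}
\begin{gathered}
S_i=r_i\csc\phi_2+m_i\cot\phi_2\quad(i=1,2),\\
S_i=r_i\csc\phi_4+m_i\cot\phi_4\quad(i=3,4),\\
S_1^2+S_4^2=S_2^2+S_3^2=1.
\end{gathered}
\end{equation}
Give $\R^2$ the scalar product $\langle(r,m),(r',m')\rangle=rr'-mm'$ and put $v_i=(r_i,m_i)$. Then $\langle v_i,v_i\rangle=n_i$. The vector $h=(\csc\phi_2,-\cot\phi_2)$ satisfies $\langle h,h\rangle=1$ and $\langle v_i,h\rangle=S_i$ for $i=1,2$. The Gram determinant of $v_1,v_2,h$ vanishes:
\[
n_2S_1^2-2\langle v_1,v_2\rangle S_1S_2+n_1S_2^2=n_1n_2-\langle v_1,v_2\rangle^2.
\]
The involution $s_3$ negates $S_1$ and fixes $S_2$. Hence $\langle v_1,v_2\rangle=0$. Likewise $s_2$ negates $S_4$ and fixes $S_3$, so $\langle v_3,v_4\rangle=0$. This is condition (3).

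If $n_i=0$, then $S_i$ is a M\"obius function of $x_2$ or $x_4$, and $P_i$ is reducible. So all $n_i$ are non-zero, and
\begin{equation}
\label{eq:Hyp}
\frac{S_1^2}{n_1}+\frac{S_2^2}{n_2}=1,\qquad \frac{S_4^2}{n_4}+\frac{S_3^2}{n_3}=1.
\end{equation}
By the last line of \eqref{eq:HumSys}, the first equation is equivalent to
\[
n_2S_4^2+n_1S_3^2=n_1+n_2-n_1n_2.
\]
This must be proportional to the second equation, because $S_3$ and $S_4$ are not constant. That is condition (4), and the list is complete.

\section{Examples and consequences}
\label{sec:Ex}
Trivial flexions exist and lie in no other class. Every flexion of the first four classes has a diagonal. We show that the Humbert and Landen classes are non-empty, disjoint and without diagonals, and then we separate the first four classes.

\subsection{Humbert polyhedra}
\label{sec:HumEx}
Assume the conditions of Section \ref{sec:Humbert}, and keep the notation of Step 4 above. The vectors $v_1,v_2$ form an orthogonal basis, and so do $v_3,v_4$. Every real $h$ with $\langle h,h\rangle=1$ equals $(\csc\phi,-\cot\phi)$ for a real $\phi$. So real angles $\phi_2,\phi_4$ solving \eqref{eq:HumSys} exist if and only if \eqref{eq:Hyp} holds, and by condition (4) its two equations are equivalent.

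The numbers $n_1,n_2$ have opposite signs and are less than $1$. Hence the line $z_1/n_1+z_2/n_2=1$ meets the open unit square. Taking $(S_1^2,S_2^2)$ on this segment gives a non-trivial real flexion.

In any non-trivial flexion, $S_1^2,S_2^2,S_3^2,S_4^2$ are linear polynomials in $z=S_1^2$ with the roots $0$, $n_1$, $1-n_4$, $1$. These roots are distinct, because $n_i\ne0,1$ and $S_2^2+S_3^2=1$. So $L=\C(S_1,\dots,S_4)$ has degree $16$ over $\C(z)$. There are five branch points, all of order two, so the genus is five. Since $K_i=\C(S_{i-1},S_i)$, we have $K_1K_3=K_2K_4=L$ and $[L:K_i]=4$. Thus both pairs of opposite functions satisfy irreducible equations of bidegree $(4,4)$.

\subsection{Landen polyhedra}
\label{sec:LanEx}
For a cycle \eqref{eq:Landen}, the field $L$ has degree two over $K_1,K_2$ and degree four over $K_3,K_4$. So it is not of Humbert type.

Suppose that $x_1$ and $x_3$ are linked. Then $K_1K_3\ne L$, so $K_3\subset K_1$. The automorphism $(x_1,x_2)\mapsto(\lambda/x_1,\mu/x_2)$ fixes $K_3$, and therefore $K_3=K_4$. A bilinear relation between $x_3$ and $x_4$ then gives a second, non-proportional equation of bidegree $(2,2)$ between $x_1$ and $x_2$, which is impossible. The same holds for $x_2$ and $x_4$. So there is no diagonal.

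\begin{proof}[Proof of Corollary \ref{cor:Planar}]
A Humbert polyhedron has twists $\pm\frac\pi2$, so its faces are not all planar.

For the angles \eqref{eq:Table}, put $r=\cos\beta_1$. The equation at $A_1$ and the non-trivial components at $A_2$ and $A_4$ are
\[
\sin\phi_1\sin\phi_2=\tfrac12\cos\phi_1\cos\phi_2+r,\qquad x_3=2\tan\phi_2,\qquad x_4=2\tan\phi_1.
\]
The first equation has a curve of real solutions. Dividing it by $\cos\phi_1\cos\phi_2$ and squaring, we get
\begin{equation}
\label{eq:Lower}
(1-r^2)x_3^2x_4^2-4r^2(x_3^2+x_4^2)+4-16r^2=4x_3x_4.
\end{equation}
At $A_3$ we have $(d,p,q,r_3)=(\frac12,-\frac12,-\frac12,-\frac56)$, so $c_{22}=\frac23$ and $c_{20}=c_{02}=c_{00}=-\frac43$. This is \eqref{eq:Lower} with $r^2=\frac13$. Hence the polyhedron is flexible.

More generally, put $X=lx_4^{-1}$ and $Y=kx_3^{-1}$, and consider the equations
\begin{gather*}
X=x_1+\frac\lambda{x_1},\qquad Y=x_2+\frac\mu{x_2},\qquad (X^2-4\lambda)(Y^2-4\mu)=(aXY+b)^2,\\
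\Bigl(x_1-\frac\lambda{x_1}\Bigr)\Bigl(x_2-\frac\mu{x_2}\Bigr)=a\Bigl(x_1+\frac\lambda{x_1}\Bigr)\Bigl(x_2+\frac\mu{x_2}\Bigr)+b.
\end{gather*}
The example corresponds to $(\lambda,\mu,k,l,a,b)=(-1,-1,-4,-4,-\frac{\sqrt3}2,4\sqrt3)$. For nearby parameters, the four equations have the form \eqref{eq:Bricard} and define a real cycle of Landen type. The six parameters determine the angles and are determined by them. A planar convex base exists if $\sum\delta_i=2\pi$. This condition is regular at the example: varying $r$ changes only $\delta_3$, and \eqref{eq:Lower} gives $\cos\delta_3=(5-9r^2)/4$. So we obtain a five-parameter family, and its side faces can be taken to be trapezoids.

Near the example, $A_1$ and $A_3$ are elliptic and not orthodiagonal, while $A_2$ and $A_4$ are antideltoids and not (anti)isograms. Switching can only exchange deltoids with antideltoids. Three non-trivial entries of \cite[Section 3]{Izm17} allow two elliptic vertices together with two such (anti)deltoids. In the orthodiagonal involutive type, all vertices are orthodiagonal. In the linear compounds and in the chimera of Section 3.7.6 there, the (anti)deltoids are neighbors. So none of them applies. Finally, a trivial flexion would need $\phi_3=\phi_4=0$, which is impossible because $c_{00}\ne0$ at $A_3$.
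\end{proof}

The omission in \cite{Izm17} arises as follows. Lemma 5.1 there computes the branch set of a pulled-back double cover as a full preimage, whereas common branch points have to be removed. In our example the cover $L/E_3$ is unramified, and Lemma 6.3 there does not allow for this case.

\subsection{The first four classes}
Let all $\alpha_i$ and $\gamma_i$ be right angles, and let $\delta_1=\delta_3$ and $\delta_2=\delta_4$ be acute. As the base take the skew rhombus with the vertices $(\pm\sin\frac{\delta_2}2,0,h)$ and $(0,\pm\sin\frac{\delta_1}2,0)$, where $h$ is chosen to make the sides of unit length. The vertex equation is
\[
\sin\phi\sin\psi=d\cos\phi\cos\psi+r,\qquad r=\cos\beta,
\]
and $\Delta=1-r^2-(1-d^2)\cos^2\phi$. If $r\ne0,\pm d$, the curve is irreducible and the vertex is not orthodiagonal, so by Lemma \ref{lem:Orth} its variables do not separate. Twists that are not mentioned are zero.

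\smallskip
\noindent\emph{Linear compound.}
Take $d_i=\frac12$, $r_1=r_2=\frac14$, $r_3=r_4=\frac13$, and $\phi_3=\phi_1$. The angles $\phi_2,\phi_4$ are real because $\Delta>0$. The fields $E_1$ and $E_4$ have different branch points over $K_1$, so $[L:K_1]=4$ and the flexion is not equimodular. The variables separate at no vertex, which excludes classes (3) and (4).

\smallskip
\noindent\emph{Equimodular.}
Consider Jacobi's functions with a modulus in $(0,1)$ and quarter-periods $\mathsf K,\I\mathsf K'$. Let $0<a<b$ and $a+b<\mathsf K$, and put
\begin{equation}
\label{eq:Am}
\phi_j=\frac\pi2+(-1)^j\am(t+t_j)
\end{equation}
with $(t_1,t_2,t_3,t_4)=(0,a,a+b,b)$. By the identity
\[
\cn(u-v)=\cn u\cn v+\sn u\sn v\dn(u-v),
\]
the vertex equations hold with $d_j=\dn(t_{j+1}-t_j)$ and $r_j=\cn(t_{j+1}-t_j)$. In the field of elliptic functions with periods $4\mathsf K$ and $4\I\mathsf K'$, the subfield $K_j$ is the fixed field of $t\mapsto2\mathsf K+2\I\mathsf K'-2t_j-t$. So the flexion is equimodular and the $K_j$ are distinct. Again the variables separate at no vertex.

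\smallskip
\noindent\emph{Involutive.}
Take $r_i=0$, $d_1=d_3=\frac12$, $d_2=d_4=\frac13$, and $\tau_1=\tau_3=\frac\pi2$. The equations $\tan\phi_i\tan\psi_i=d_i$ are solved by
\[
(\tan\phi_1,\dots,\tan\phi_4)=\Bigl(z,\ \frac1{2z},\ -\frac3{2z},\ -\frac z3\Bigr).
\]
The field $K_i$ is the quadratic extension of $\C(z)$ branched at $\tan\phi_i=\pm\I$, and these four pairs of points are disjoint. So any three of the $K_i$ generate a field of degree four over each of them. This excludes classes (1), (2) and (4).

\smallskip
\noindent\emph{Chimera.}
Take $d_i=\frac12$, $r_1=r_2=1/\sqrt5$, $r_3=r_4=0$, and $\tau_4=\frac\pi2$. For the complementary modulus $k'=\frac14$ we have $\dn\frac{\mathsf K}2=\frac12$ and $\cn\frac{\mathsf K}2=1/\sqrt5$. So \eqref{eq:Am} with $(t_1,t_2,t_3)=(0,\frac{\mathsf K}2,\mathsf K)$ solves the equations at $A_1$ and $A_2$. With $z=\tan\phi_1$ it gives $\tan\phi_3=-1/(4z)$. Then $\tan\phi_4=1/(2z)$ solves the equations at $A_3$ and $A_4$, and we have a chimera.

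The fields $K_1,K_3,K_4$ have disjoint branch sets over $\C(z)$. Hence $K_1\ne K_3$ and $[L:K_1]=4$, and $K_1K_3$ contains $K_2$ but not $K_4$. This excludes classes (1) and (2). The variables at $A_1$ do not separate, which excludes class (3). The Main Theorem is proved.

\subsection{Resultants and twists}

\begin{proof}[Proof of Corollary \ref{cor:Stachel}]
In classes (1)--(5), two opposite functions satisfy an irreducible equation of degree at most two in one of them. It is a proper factor of the corresponding resultant. In a trivial flexion, some $P_i$ has a linear factor in one variable, and this factor divides $\mathcal R_i$ or $\mathcal R_{i+1}$.

For a Humbert polyhedron, Section \ref{sec:HumEx} shows that the $P_i$ are irreducible, so the resultants are non-zero. It also shows that each resultant has an irreducible factor of bidegree $(4,4)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Generic}]
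Classes (5) and (7) need a reducible $P_i$. Classes (3) and (4) are excluded by Lemma \ref{lem:Orth}, and the vertices in class (6) are orthodiagonal. In class (2) all $E_i$ equal $L$, so by Lemma \ref{lem:Twist} all twists lie in $\pi\Z$.

It remains to consider $K_1=K_3$. Then $E_1=E_2$ and $E_3=E_4$, so $\tau_2,\tau_4\in\pi\Z$, and the mirrors $\iota_1,\iota_2$ agree on $K_2$. Suppose that they differ. Then $\iota_1\iota_2$ is the folding over $K_2$ and preserves $K_1$. Its fixed field in $K_1$ has index two in both $K_1$ and $K_2$, contrary to Lemma \ref{lem:Orth}. So $\iota_1=\iota_2$, and similarly $\iota_3=\iota_4$.

The automorphism $\iota_1\iota_4=\iota_2\iota_3$ of $K_1=K_3$ is the rotation by $\pm2\tau_1$ in $\phi_1$, and by $\pm2\tau_3$ in $\phi_3$. By assumption it is not the identity. Its fixed points are $x_1=\pm\I$ and also $x_3=\pm\I$. So the real M\"obius transformation from $x_1$ to $x_3$ preserves $\{\pm\I\}$, which means that $\phi_3\pm\phi_1$ is constant.
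\end{proof}

\end{document}
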